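# Maurer's homotopy theorem and its extensions, directly from the exchange axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maurer proved that any two walks with the same end-points in the basis graph of a matroid are combinatorially homotopic. Ding and Kim recently gave a polyhedral proof and extended the theorem to delta-matroids and integral polymatroids. We prove all three theorems by one short argument that uses only the defining exchange axiom. The argument also covers jump systems. A separate elementary step gives the versions for reduced basis graphs and antisymmetric matroids. No external result is used.

## 1. Introduction

Following Maurer [9], two walks in a simple graph are *homotopic*, written $\simeq$, if they are related by a sequence of the following replacements of subwalks:

- $xyx\leftrightarrow x$ (deletion);
- $xyz\leftrightarrow xz$, where $x$ and $z$ are adjacent (shortcut);
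- $xyz\leftrightarrow xy'z$, where $x$ and $z$ are at distance two in the graph (2-switch).

Call a graph *simply connected* if any two walks with the same end-points are homotopic.

Let $|\cdot|$ be the $\ell^1$-norm on $\mathbb Z^n$, and let $\mathbf e_1,\dots,\mathbf e_n$ be the unit vectors. A point $z\in\mathbb Z^n$ is *between* $x$ and $y$ if each $z_i$ lies weakly between $x_i$ and $y_i$. In that case $|x-z|+|z-y|=|x-y|$.

For $J\subseteq\mathbb Z^n$, let $G(J)$ be the graph on $J$ in which distinct points $x,y$ are adjacent when $|x-y|\le2$. Our only hypothesis on $J$ is the following exchange property.

> **(E)** If $x,y\in J$ and $x_i>y_i$, then some $x'\in J$ between $x$ and $y$ satisfies $x'_i<x_i$ and $|x-x'|\le 2$.

**Theorem 1.** *If a finite set $J\subseteq\mathbb Z^n$ satisfies* (E), *then $G(J)$ is simply connected.*

Identify sets with their indicator vectors. In each of the following classes, the defining axiom supplies the point $x'$ in (E).

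- **Matroids.** For bases $B,B'$ and $i\in B\setminus B'$, there is $j\in B'\setminus B$ such that $B-i+j$ is a basis.
- **Delta-matroids.** For bases $B,B'$ and $i\in B\triangle B'$, there is $j\in B\triangle B'$, possibly equal to $i$, such that $B\triangle\{i,j\}$ is a basis.
- **Integral polymatroids.** The bases are vectors in $\mathbb Z_{\ge0}^n$ with a common coordinate sum. For bases $x,y$ with $x_i>y_i$, there is $j$ with $x_j<y_j$ such that $x-\mathbf e_i+\mathbf e_j$ is a basis.

Adjacency in the corresponding basis graphs is defined by $|B\setminus B'|=1$, by $|B\triangle B'|\in\{1,2\}$, and by $|x-y|=2$, respectively. In each case the basis graph is $G(J)$, where $J$ is the set of bases. Thus Theorem 1 contains Theorems 1.1, 1.2 and 1.3 of [7].

**Corollary 2.** *The basis graph of a matroid, a delta-matroid, or an integral polymatroid is simply connected.*

### Previous proofs

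The matroid case is due to Maurer [9, Theorem 5.1], who deduced it from structural properties of basis graphs. Chalopin, Chepoi and Osajda [5, §2.2] gave a short alternative deduction from two metric properties, the triangle condition and the square-pyramid condition. These must first be established for basis graphs. See [4, 6] for the related theory of meshed graphs.

Björner, Korte and Lovász [2] proved an analogue for a class of greedoids. Wenzel [12] extended Maurer's theorem to even delta-matroids, and Kim [8] proved a homological version for antisymmetric matroids.

The only previous proof I know of Corollary 2 in full is that of Ding and Kim [7]. It combines:

- the Gelfand–Serganova description of the edges of basis polytopes;
- a case-by-case classification of their 2-faces;
- a translation of Maurer's homotopy into the fundamental group of a CW complex;
- the simple connectivity of the 2-skeleton of a polytope;
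- for polymatroids, a subdivision into translates of matroid polytopes.

### What is new

The contribution of this note is the proof in Section 4. It needs none of the ingredients above, and no preliminary structure theory of basis graphs. It does not use symmetric exchange, which fails for general delta-matroids. It inspects three consecutive vertices of a closed walk and applies (E) at most twice.

The two-step axiom for the jump systems of Bouchet and Cunningham [3] consists of (E) and its mirror image. So Theorem 1 also holds for jump systems, a case I have not seen stated. Section 5 recovers the two further homotopy theorems of [7].

The general devices are classical. Removing an extremal vertex from a closed walk is used in [5] and is in the spirit of Newman's diamond lemma [11]. The lexicographic order on bases is familiar from shellability [1]. For matroids, the adjacency assertion in observation (P) below is part of Maurer's description of vertex neighbourhoods [9]. Cliques covering these neighbourhoods are also used in recent work on magnitude homology [10].

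## 2. Conventions

Write $x\sim y$ if $x$ and $y$ are adjacent or equal. We allow consecutive repetitions when writing a walk, and understand them to be merged. In any graph we then have the following rule.

> **(R)** If $x\sim y\sim z$ and $x\sim y'\sim z$, then $xyz\simeq xy'z$. In particular, if also $x\sim z$, then $xyz\simeq xz$.

Indeed, if $x\sim z$, then each side equals $xz$ or reduces to it by a deletion or a shortcut. Otherwise the two sides are equal or differ by a 2-switch.

A closed walk is *null* if it is homotopic to a one-vertex walk. Write $Q^{-1}$ for the reverse of a walk $Q$. Then $QQ^{-1}$ is null, by deletions. This has two standard consequences.

First, a graph is simply connected as soon as all its closed walks are null, since $P\simeq (PQ^{-1})Q\simeq Q$ for walks $P,Q$ with the same end-points.

Second, being null does not depend on the starting point of a closed walk: if $PQ$ is null, then $QP\simeq Q(PQ)Q^{-1}\simeq QQ^{-1}$. It clearly does not depend on the direction either.

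## 3. The idea, for matroids

For matroids the argument is especially short, so we give it separately. Later sections do not depend on it. An element that enters the basis along a closed walk must leave again. We postpone its entry until entry and exit cancel.

*Proof of Maurer's theorem.* Let $B_0B_1\cdots B_k$ be a closed walk with $B_0\ne B_1$, and pick $e\in B_1\setminus B_0$. Choose $p$ so that $e$ lies in $B_1,\dots,B_p$ but not in $B_{p+1}$.

For $j=1,\dots,p-1$ in turn, do the following. Since $e\in B_{j+1}\setminus B_{j-1}$, there is a basis $B'=B_{j+1}-e+f$ with $f\in B_{j-1}\setminus B_{j+1}$. It is adjacent to $B_{j+1}$, and
$$|B'\setminus B_{j-1}|=|B_{j+1}\setminus B_{j-1}|-1\le1 .$$
By (R) we may replace $B_j$ by $B'$, which avoids $e$.

Now $B_{p-1}$ and $B_{p+1}$ both avoid $e$, so both contain $B_p-e$. Hence $B_{p-1}\sim B_{p+1}$, and (R) removes $B_p$. By induction on its length, the walk is null. ∎

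## 4. Proof of Theorem 1

We use one observation about points of $\mathbb Z^n$.

> **(P)** If $x_i$ and $y_i$ are both smaller than $v_i$, or both larger, then
> $$|x-y|\le|x-v|+|v-y|-2.$$
> In particular, if also $x\sim v\sim y$ in $G(J)$, then $x\sim y$.

This is the triangle inequality through the point $v-\mathbf e_i$, or through $v+\mathbf e_i$.

List $J$ in increasing lexicographic order, and give the $k$-th point weight $3^k$. The weight of a closed walk $x_0x_1\cdots x_\ell$ is the sum of the weights of $x_1,\dots,x_\ell$.

Suppose that some closed walk is not null, and take one of least weight. Let $v$ be its heaviest vertex, and let $u,v,w$ be consecutive vertices of the walk, read cyclically. We shall replace this occurrence of $v$, by a homotopy, with at most two lexicographically smaller points. That lowers the weight and gives a contradiction.

Let $i$ be the first coordinate in which $u,v,w$ do not all agree. Then $u_i,w_i\le v_i$. After reversing the walk if necessary, we have $u_i<v_i$.

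If $w_i<v_i$, then $u\sim w$ by (P). Hence $uvw\simeq uw$, and we are done.

So let $w_i=v_i$. By (E), there is $w'\in J$ between $w$ and $u$ with $w'\sim w$ and $w'_i<v_i$. It agrees with $v$ before coordinate $i$, so it is lexicographically smaller than $v$. If $u\sim w'$, then $uvw\simeq uw'w$, and we are done.

Otherwise $|u-w'|\ge3$. Since $|u-w'|+|w'-w|=|u-w|\le4$, we get $|w'-w|=1$, and therefore $|v-w'|\le3$. By (E), there is $v'\in J$ between $v$ and $w'$ with $v'\sim v$ and $v'_i<v_i$. It too is lexicographically smaller than $v$. We have $u\sim v'$ by (P), and $v'\sim w'$ because $|v'-w'|<|v-w'|\le3$. By (R),
$$uvw\;\simeq\;uv'vw\;\simeq\;uv'w'w .$$
This completes the proof. ∎

**Remarks.** The last paragraph is needed only if $J$ has two points at distance one. For matroids, even delta-matroids and integral polymatroids, the proof ends before it.

Finiteness is inessential. Every walk lies in a finite box, and intersecting $J$ with a box preserves (E).

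## 5. Reduced basis graphs and antisymmetric matroids

Corollary 2 is now proved. Ding and Kim also treat two graphs with fewer edges, and we deduce those results from Theorem 1.

If $|x-y|=2$, then one or two lattice points other than $x$ and $y$ lie between them. We call these the *midpoints*. An edge $xy$ of $G(J)$ is *redundant* if $|x-y|=2$ and all its midpoints belong to $J$. The *reduced basis graph* of a delta-matroid, as defined in [7], is $G(J)$ with all redundant edges deleted.

**Theorem 3.** *Let $J$ be as in Theorem 1, and let $H$ be obtained from $G(J)$ by deleting any set of redundant edges. Then $H$ is simply connected. In particular, the reduced basis graph of a delta-matroid is simply connected.*

*Proof.* The symbol $\sim$ continues to refer to $G(J)$. For $x\sim y$, define a homotopy class $[xy]$ of walks in $H$ as follows. If $x=y$ or $xy$ is an edge of $H$, take the class of $xy$. Otherwise take the class of $xmy$ for a midpoint $m$. By (R) in $H$, the choice of $m$ does not matter, and
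$$[xy]=[xc][cy]\qquad\text{whenever $x\sim y$ and $c\in J$ is between $x$ and $y$.}\tag{1}$$
Also, $[yx]$ is inverse to $[xy]$.

Concatenation now assigns a class in $H$ to every walk in $G(J)$, and a walk in $H$ receives its own class. By Theorem 1, it suffices to show that Maurer's moves in $G(J)$ preserve the assigned class. Thus we must show that triangles and quadrilaterals receive the trivial class.

*Triangles.* Let $x\sim y\sim z\sim x$. Their coordinatewise median $c$ is between each two of them. If $c\in J$, then (1) gives
$$[xy][yz][zx]=[xc][cy]\,[yc][cz]\,[zc][cx],$$
which is trivial. If $c\notin J$, then $x,y,z$ are distinct and none of the three edges is redundant. The triangle then lies in $H$, where it is null.

*Quadrilaterals.* Let $x\sim y\sim z\sim w\sim x$. We use induction on the perimeter
$$L=|x-y|+|y-z|+|z-w|+|w-x|.$$
If $x\sim z$ or $y\sim w$, the quadrilateral splits into two triangles. If it lies in $H$, it is null by (R).

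We may therefore assume that $x\not\sim z$, that $y\not\sim w$, and, after relabelling, that $xy$ is redundant with $x_i>y_i$ for some $i$. Then the midpoint $m=x-\mathbf e_i$ belongs to $J$. Applying (P) at $y$ and at $x$ shows that
$$z_i\le y_i<x_i\le w_i .$$

By (E), there is $w'\in J$ between $w$ and $m$ with $w'\sim w$ and $w'_i<w_i$. We have $w'\sim m$ because $|w-m|\le3$, and $w'\sim z$ by (P). The quadrilateral $(x,m,w',w)$ has perimeter
$$1+|m-w|+|w-x|\;\le\;4+|w-x|\;<\;L,$$
since $|x-y|=2$ and $|y-z|+|z-w|\ge|y-w|\ge3$. By (P), the quadrilateral $(m,y,z,w')$ has perimeter at most
$$
\begin{aligned}
&1+|y-z|+\bigl(|z-w|+|w-w'|-2\bigr)+|w'-m|\\
&\qquad=|y-z|+|z-w|+|w-m|-1\;\le\;L-2 .
\end{aligned}
$$
By induction, both receive the trivial class. Using (1), these two quadrilaterals, and the triangle $(w,w',z)$, we obtain
$$[xy][yz]=[xm][my][yz]=[xm][mw'][w'z]=[xw][ww'][w'z]=[xw][wz].$$
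So the original quadrilateral receives the trivial class. ∎

We finally recall Kim's definition of an antisymmetric matroid [8]. The ground set is $\{1,\dots,n\}\cup\{1^*,\dots,n^*\}$, with $i^{**}=i$, and the sets $\{i,i^*\}$ are *skew pairs*. An $n$-element subset is a *transversal* if it contains no skew pair, and an *almost-transversal* if it contains exactly one. An *antisymmetric matroid* is a nonempty family of transversals and almost-transversals, called bases, satisfying two axioms.

- **(A1)** If $S+e+f$ is a transversal, where $|S|=n-2$, then $S+e+e^*$ is a basis if and only if $S+f+f^*$ is.
- **(A2)** Let $B,B'$ be bases and $e\in B\setminus B'$. If $B-e$ has no skew pair and $B'+e$ has exactly one, then $B-e+f$ and $B'+e-f$ are both bases for some $f\in B'\setminus B$.

The *transversal basis graph* has the transversal bases as vertices. Two of them, $T$ and $T'$, are adjacent if $|T\setminus T'|=1$, or if $|T\setminus T'|=2$ and some almost-transversal basis $A$ satisfies $|T\setminus A|=|T'\setminus A|=1$.

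**Corollary 4** (Ding–Kim [7]). *The transversal basis graph of an antisymmetric matroid is simply connected.*

*Proof.* Identify a transversal $T$ with the indicator vector of $T\cap\{1,\dots,n\}$. The $\ell^1$-distance between transversals $T,T'$ is then $|T\setminus T'|$. Let $J$ be the set of transversal bases, so that the transversal basis graph is a spanning subgraph of $G(J)$. We check the hypotheses of Theorem 3.

Let $T,T'\in J$ and $e\in T\setminus T'$. By (A2), both $A=T-e+f$ and $T'+e-f$ are bases for some $f\in T'\setminus T$.

If $f=e^*$, then $A$ is the point required by (E). Otherwise write $T=S+e+f^*$, so that $A=S+f+f^*$. By (A1), $A'=S+e+e^*$ is a basis. Applying (A2) to $A$, $A'$ and $f^*$ shows that $S+e^*+f$ or $S+e^*+f^*$ is a basis. Each of these is a transversal that avoids $e$, lies between $T$ and $T'$, and is within distance two of $T$. So (E) holds.

Now suppose that $|T\setminus T'|=2$ and that $T,T'$ are not adjacent in the transversal basis graph. Since $|T\setminus A|=|T'\setminus A|=1$, the basis $A$ is not an almost-transversal. Hence $f=e^*$. The two midpoints $T-e+e^*$ and $T'+e-e^*$ are then bases, so the missing edge $TT'$ is redundant. Theorem 3 applies. ∎
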